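\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\gr}{\mathrm{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Presentations of finite $p$-groups]{Minimal presentations of almost all finite $p$-groups with $d$ generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite $p$-groups, efficient presentations, lower $p$-central filtration, $D(2)$ problem}
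\subjclass[2020]{Primary 20F05, Secondary 20D15, 20J06, 57M05}

\begin{abstract}
Fix a prime $p$ and an integer $d\geq5$. We prove that almost every finite $p$-group $G$ with $d$ generators, counted by lower $p$-length, has a presentation as an abstract group with $d$ generators and $\dim H^2(G,\dbF_p)$ relators, and has Wall's $D(2)$ property. The same holds for all sufficiently deep lower $p$-central quotients of a free group of any finite rank $d\geq2$. As an application, every finitely presented group becomes efficient after multiplication by a suitable two-generator finite $p$-group.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite $p$-group, minimally generated by $d$ elements. As a pro-$p$ group, $G$ can be defined on these generators by
\[
r(G)=\dim_{\dbF_p}H^2(G,\dbF_p)
\]
relations, and by no fewer. The relations may be taken to be ordinary words. The abstract group that they define then has pro-$p$ completion $G$, but it need not be finite. A question going back to Serre \cite[Ch.~I, \S4]{Se} asks whether they can always be chosen so as to define $G$ itself; see also \cite[Question~18]{Ma}.

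\smallskip

When they can, $G$ is efficient. Here a finitely presented group $G$ is {\bf efficient} if, in some presentation, the number of relators minus the number of generators equals the minimal number of generators of $H_2(G,\dbZ)$ minus the rank of $H_1(G,\dbZ)$. Swan \cite{Sw} found finite solvable groups which are not efficient, but no such $p$-group is known. Positive answers to Serre's question concern special families, for instance abelian groups, metacyclic groups (\cite{Wam}, \cite{Be}), and direct products of $p$-groups for which the answer is already positive \cite{Ga}. For an arbitrary finite group $H$, Harlander \cite{Har} proved that $H\times(\dbZ/p)^k$ is efficient for large $k$. As is pointed out in \cite{GKKL}, these products need very many generators.

\smallskip

There is a topological companion to this question. A group $G$ has the {\bf $D(2)$ property} if every finite connected CW-complex $Z$ with fundamental group $G$, such that $H_i(\widetilde Z,\dbZ)=0$ for $i\geq3$ and $H^3(Z,M)=0$ for all $G$-modules $M$, is homotopy equivalent to a finite $2$-complex. Wall \cite{Wal} asked whether this always holds. Counterexamples with infinite $G$ were found recently (\cite{Op}, \cite{BBMN}). For finite groups the problem is open. It has been settled for particular families, such as the finite subgroups of $SO(3)$ \cite{Ham} and certain groups with periodic cohomology (\cite{Jo}, \cite{Ni}).

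\smallskip

In this paper we answer both questions positively for almost all finite $p$-groups with a given number $d\geq5$ of generators. Let $F$ be the free group of rank $d\geq2$. Its {\bf lower $p$-central filtration} is given by
\[
F_1=F,\qquad F_{n+1}=F_n^p[F_n,F].
\]
The quotients of $F/F_{n+1}$ are said to have {\bf lower $p$-length} at most $n$. Let $\calG_{d,n}$ be the set of isomorphism classes of the groups $F/N$ with $F_{n+1}\leq N\leq F_n$.

\begin{mainthm}
Let $d\geq2$.
\begin{enumerate}
\item[(a)]
There are $n_0$ and $\delta>0$, depending only on $d$, such that the following holds for every prime $p$ and every $n\geq n_0$. Apart from a proportion of at most $p^{-\delta d^n/n}$, the groups $G$ in $\calG_{d,n}$ have a presentation with $d$ generators and $r(G)$ relators, and have the $D(2)$ property.
\item[(b)]
Let $d\geq5$ and fix $p$. Among the isomorphism classes of all $p$-groups which are minimally generated by $d$ elements and have lower $p$-length at most $n$, the proportion with these two properties tends to $1$ as $n\to\infty$.
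\end{enumerate}
\end{mainthm}

This way of counting $p$-groups is that of Helleloid and Martin \cite{HM}, and (b) follows from (a) by their enumeration. We do not settle either question for {\sl all} finite $p$-groups. In particular, our method does not reach groups with very few relations, and we make no claim about $p$-groups counted by order.

\smallskip

The method also applies to specific groups. Let $\varphi_m$ be the number of Lyndon words of length $m$ in $d$ letters, and put $r_n=\varphi_1+\cdots+\varphi_n$.

\begin{thmA}
Let $d\geq2$, and let $n$ be sufficiently large in terms of $d$. If $F_{n+1}\leq N\leq F_n$ and $\log_p(F_n:N)\leq r_n/(8d^4)$, then $G=F/N$ has a presentation with $d$ generators and $r(G)$ relators, and has the $D(2)$ property. In particular, $F_n$ is the normal closure in $F$ of $r_n$ elements, and of no fewer.
\end{thmA}

Furthermore, two generators suffice for the stabilizing factor in Harlander's theorem.

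\begin{thmB}
Let $H$ be a finitely presented group and let $d\geq2$. For all sufficiently large $n$, the group $H\times F/F_n$ is efficient. If $H$ is finite, then it also has the $D(2)$ property.
\end{thmB}

Take $d=2$ and $p\nmid|H|$. It follows that every non-cyclic finite group is a direct factor of an efficient finite group which has the $D(2)$ property and the same minimal number of generators.

\smallskip

The proofs run as follows. It is enough to find relators of $G$ which are linearly independent in the dual of $H^2(G,\dbF_p)$, which number at most $r(G)-2d$, and which define a {\sl nilpotent} abstract group (\S\ref{cores}--\S\ref{complexes}). The $m$th term of the lower central series of $F$ is the normal closure of $(1+o(1))\varphi_m$ elements. So nilpotency can be forced by relators of which only a small proportion are dependent on the others, and the task is to get rid of this surplus.

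Suppose that some of our relators make an element $t$ central, and that $t^p$ is a further independent relator. If $\sigma$ is a surplus relator, we impose $t^p\sigma=1$ in place of both. This only says that $\sigma$ is central, but that is sufficient for nilpotency. The use of central elements to close a relation gap is due to Harlander \cite{Har}, who supplies them by a direct factor. We have to find them inside $G$.

For a generic $N$ the elements $[t,x]$ and $t^p$ are not relators, so we work in two stages (\S\ref{construction}). First we put into the hypercentre a normal subgroup which accounts for nearly all of $F_n/N$. Modulo this subgroup, many suitable elements $t$ become available. In \S\ref{generic} we show that the relators of the first stage are independent for almost all $N$. Theorem B is proved in \S\ref{products}, and \S\ref{example} gives a numerical example.

\section{The lower $p$-central factors}
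\label{factors}
Let $X$ be a basis of $F$, and let $\gamma_m$ be the $m$th term of the lower central series of $F$. We write $[a,b]=a^{-1}b^{-1}ab$, and longer commutators are left-normed. The normal closure of a set $\calS$ is denoted by $\ncl{\calS}$. The upper central series of a group $\Gamma$ is denoted by $Z_j(\Gamma)$, with $Z_0(\Gamma)=1$. If $\Gamma$ is a quotient of $F$ and $g\in\Gamma$, then induction on $j$ gives
\begin{equation}
\label{upper}
[g,x_1,\ldots,x_j]=1\ \text{ for all }x_1,\ldots,x_j\in X\quad\Longrightarrow\quad g\in Z_j(\Gamma).
\end{equation}

We view $\gr_m=F_m/F_{m+1}$ as a vector space over $\dbF_p$, and let $L_m$ be the image of $\gamma_m$ in it. Let $m\geq2$. Since $[F_m,F_m]\leq F_{m+2}$, the maps $g\mapsto[g,x]$, for $x\in X$, and $g\mapsto g^p$ induce linear maps $\gr_m\to\gr_{m+1}$. We write them on the right, as $\xi\mapsto\xi x$ and $\xi\mapsto\xi\pi$. The usual commutator identities give $\xi\pi x=\xi x\pi$. Put
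\[
V=\bigoplus_{x\in X}\dbF_px,\qquad \widehat V=V\oplus\dbF_p\pi.
\]
For subspaces $W\subseteq\gr_m$ and $V'\subseteq\widehat V$, the image of $W\otimes V'$ in $\gr_{m+1}$ is denoted by $WV'$, and iterated images by $WV'^j$. Thus $L_mV=L_{m+1}$.

The standard bracketing of a Lyndon word $w$ in $X$ is an iterated commutator $\tau_w\in\gamma_{|w|}$. The $\tau_w$ with $|w|=m$ give a basis of the free abelian group $\gamma_m/\gamma_{m+1}$ \cite{Re}. The powers $\tau_w^{p^{m-|w|}}$ with $|w|\leq m$ give a basis of $\gr_m$ \cite[Th.~8.5(b)]{Ef}; the structure of $\gr_m$ goes back to Lazard \cite{La}, see also \cite[\S3]{HM}. From these bases we read off:

\begin{prop}
\label{structure}
One has $\dim L_m=\varphi_m$ and $\dim\gr_m=r_m$. For $m\geq2$, the map $\pi$ is injective on $\gr_m$, and $\gr_{m+1}=L_{m+1}\oplus\gr_m\pi$.
\end{prop}

Witt's formula gives $\varphi_m\sim d^m/m$. Hence $r_n\sim d^{n+1}/((d-1)n)$, and for every fixed integer $j$,
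\begin{equation}
\label{asymp}
r_{n+j}=d^jr_n+o(r_n),\qquad \varphi_{n+j}=d^{j-1}(d-1)r_n+o(r_n).
\end{equation}
All error terms in this paper refer to $n\to\infty$ with $d$ fixed, and are independent of $p$.

\begin{lem}
\label{shrink}
Let $W,Z$ be finite-dimensional vector spaces, and let $f$ be a linear map on $W\otimes Z$. Then $f$ is injective on $W'\otimes Z$ for some subspace $W'\subseteq W$ of codimension at most $\dim Z\cdot\dim\ker f$.
\end{lem}
\begin{proof}
Expand a basis of $\ker f$ along a basis of $Z$. The coefficients span a subspace $W''$ of dimension at most $\dim Z\cdot\dim\ker f$, and $\ker f\subseteq W''\otimes Z$. Take for $W'$ a complement of $W''$.
\end{proof}

Recall that Nielsen transformations of a tuple do not change the subgroup that it generates.

\begin{lem}
\label{nielsen}
Suppose that the images of a finite tuple of elements of $F_m$ span $W\subseteq\gr_m$, and let $W'\subseteq W$ be a subspace. After Nielsen transformations, the first $\dim W'$ entries map to a basis of $W'$.
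\end{lem}
\begin{proof}
Choose a tuple of the same length which spans $W$ and begins with a basis of $W'$. It is obtained from the given images by an invertible matrix over $\dbF_p$. After rescaling one of its entries, we may assume that the determinant is $1$. The matrix is then a product of elementary matrices, and these are induced by Nielsen transformations.
\end{proof}

The next lemma is a form of the familiar count of relators in a polycyclic presentation. Put $\nu_m=(d-1)r_{m-1}+d$, where $r_0=0$. By (\ref{asymp}), $\nu_m\sim\varphi_m$.

\begin{lem}
\label{normal generators}
The subgroup $\gamma_m$ is the normal closure in $F$ of $\nu_m$ elements.
\end{lem}
\begin{proof}
For $m=1$ take $X$. Given $\nu_m$ normal generators of $\gamma_m$, their images generate $\gamma_m/\gamma_{m+1}\cong\dbZ^{\varphi_m}$. After Nielsen transformations, they consist of $\varphi_m$ elements $t_i$ which map to a basis, and $\nu_m-\varphi_m$ elements $s_j\in\gamma_{m+1}$. Modulo the $s_j$ and the $[t_i,x]$, $x\in X$, the subgroup $\gamma_m$ is central. Hence these elements normally generate $\gamma_{m+1}$. Their number is $\nu_m+(d-1)\varphi_m=\nu_{m+1}$.
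\end{proof}

\section{Cores}
\label{cores}
Let $G=\Phi/N$ be a finitely presented group, where $\Phi$ is free of finite rank $D\geq1$. For a prime $\ell$ put
\[
\rho_\ell(N)=\dim_{\dbF_\ell}N/N^\ell[N,\Phi],
\]
and abbreviate $N^*=N^p[N,\Phi]$. By Hopf's formula,
\[
N/[N,\Phi]\cong H_2(G,\dbZ)\oplus\dbZ^{D-b},
\]
where $b$ is the rank of $H_1(G,\dbZ)$. Every set of normal generators of $N$ generates this group, so it has at least $\rho_p(N)$ elements. If some such set has exactly $\rho_p(N)$ elements, then $G$ is efficient. When $G$ is a finite $p$-group which is minimally generated by $D$ elements, we have $\rho_p(N)=r(G)$, and $\rho_\ell(N)=D$ for $\ell\neq p$.

\begin{defin}
\rm
A {\bf core} of $N$ is a finite subset $\calS\subseteq N$ such that:
\begin{enumerate}
\item[(i)] the elements of $\calS$ are linearly independent in $N/N^*$;
\item[(ii)] $[N,\Phi,\ldots,\Phi]\leq\ncl{\calS}$ for some number of copies of $\Phi$.
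\end{enumerate}
The {\bf margin} of $\calS$ is $\rho_p(N)-|\calS|$.
\end{defin}

Condition (ii) holds whenever $\Phi/\ncl{\calS}$ is nilpotent. Let $\calS$ be a core, and let $R$ be a normal subgroup of $\Phi$ with $\calS\subseteq R\leq N$. Then
\begin{equation}
\label{nakayama}
N=R[N,\Phi]\quad\Longrightarrow\quad N=R,
\end{equation}
since repeated substitution gives $N=R[N,\Phi,\ldots,\Phi]$.

\begin{prop}
\label{efficient}
Let $\calS$ be a core of $N$ whose margin is at least $\rho_\ell(N)$ for every $\ell\neq p$. Then $\calS$ extends to a set of $\rho_p(N)$ normal generators of $N$. In particular, $G$ is efficient.
\end{prop}
\begin{proof}
Let $\mu$ be the margin. The finitely generated abelian group $A=N/\ncl{\calS}[N,\Phi]$ satisfies $\dim A/pA=\mu$, and $\dim A/\ell A\leq\rho_\ell(N)\leq\mu$ for $\ell\neq p$. So $A$ is generated by $\mu$ elements. Adjoin lifts of these to $\calS$ and apply (\ref{nakayama}).
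\end{proof}

\section{Two-complexes}
\label{complexes}
We keep the notation of \S\ref{cores} and assume that $G$ is finite. Put $\Lambda=\dbZ G$, and let $M=N/[N,N]$ be the relation module. The Cayley graph of $G$ gives an exact sequence
\begin{equation}
\label{relation sequence}
0\to M\to\Lambda^D\to\Lambda\to\dbZ\to0.
\end{equation}
An {\bf algebraic $2$-complex} is an exact sequence $C_2\to C_1\to C_0\to\dbZ\to0$ in which the $C_i$ are finitely generated stably free $\Lambda$-modules. We use the following known facts.
\begin{enumerate}
\item[(F1)]
If every algebraic $2$-complex is chain homotopy equivalent to the cellular chain complex of the universal cover of a finite $2$-complex with fundamental group $G$, then $G$ has the $D(2)$ property (\cite{Jo}; see also \cite{Mn}).
\item[(F2)]
A finitely generated stably free $\Lambda$-module of rank at least $2$ is free. This is a case of Bass' cancellation theorem \cite{Ba}.
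\item[(F3)]
Over a finite ring, two epimorphisms from a free module of finite rank $m$ onto the same module differ by an automorphism of the free module. This follows from the uniqueness of projective covers and the Krull--Schmidt theorem. Moreover, every such automorphism has the form $\epsilon\circ\theta$, where $\epsilon$ is a product of elementary transformations and $\theta$ fixes the first $m-1$ basis vectors \cite{Ba}.
\end{enumerate}

\begin{lem}
\label{gaschutz}
Let $\beta_1,\ldots,\beta_m$ generate $M$, let $J$ be a set of $D$ indices, and let $q'\geq1$ be prime to $|G|$. By adding to the $\beta_j$, $j\in J$, suitable $\Lambda$-linear combinations of the other entries, one can arrange that they generate $M/q'M$.
\end{lem}
\begin{proof}
This is Gasch\"utz's lemma for modules. The sequence (\ref{relation sequence}) splits over $\dbZ$, so by averaging, its reduction modulo $q'$ splits over $\Lambda$. Hence there is an epimorphism $f\colon(\Lambda/q'\Lambda)^D\to M/q'M$. Let $B$ be the submodule of $M/q'M$ generated by the $\beta_i$ with $i\notin J$. By (F3) we may compose $f$ with an automorphism so that, modulo $B$, it sends the basis vectors to the $\beta_j$, $j\in J$. The images of the basis vectors then give the required modification.
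\end{proof}

\begin{lem}
\label{exchange}
Let $(\alpha_1,\ldots,\alpha_m)$ and $(\beta_1,\ldots,\beta_m)$ both generate $M$, and let $s\leq m-2D$. Then elementary transformations take $(\beta_i)$ to a tuple which begins with $\alpha_1,\ldots,\alpha_s$.
\end{lem}
\begin{proof}
Put $J=\{s+1,\ldots,s+D\}$ and $J'=\{s+D+1,\ldots,s+2D\}$. Apply Lemma \ref{gaschutz} to $(\alpha_i)$, the set $J$, and a prime not dividing $|G|$. This leaves $\alpha_1,\ldots,\alpha_s$ unchanged, and the $\alpha_j$, $j\in J$, now generate a submodule of finite index. Choose a multiple $q>1$ of $|G|$ such that this submodule contains $qM$.

Elementary transformations lift from $\Lambda/q^2\Lambda$ to $\Lambda$. So by (F3) we may assume that
\[
\beta_i\equiv\alpha_i\pmod{q^2M}\qquad\text{for }i<m.
\]
Let $B=\sum_{j\in J}\Lambda\beta_j$. Then $qM\subseteq B+q^2M$. Thus the finitely generated abelian group $q(M/B)$ is $q$-divisible, and is therefore finite, of some order $q'$ prime to $q$.

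Now apply Lemma \ref{gaschutz} to $(\beta_i)$, $J'$ and $q'$, and put $B'=\sum_{j\in J\cup J'}\Lambda\beta_j$. The group $M/B'$ is $q'$-divisible and is annihilated by $qq'$. Hence $qM\subseteq B'$. In particular $\beta_i-\alpha_i\in B'$ for $i\leq s$, and further elementary transformations replace these $\beta_i$ by the $\alpha_i$.
\end{proof}

\begin{prop}
\label{D2}
Suppose that $N$ has a core whose margin is at least $2D$, and at least $\rho_\ell(N)$ for every $\ell\neq p$. Then $G$ has the $D(2)$ property.
\end{prop}
\begin{proof}
Let $C$ be an algebraic $2$-complex. We first bring it to a standard form. Recall Schanuel's lemma: if $f\colon P\to A$ and $f'\colon P'\to A$ are epimorphisms from projective modules, then $(f,0)$ and $(0,f')$ differ by an automorphism of $P\oplus P'$.

Add to $C$ the contractible complex $\Lambda\xrightarrow{=}\Lambda$ in degrees $1,0$. By Schanuel's lemma, we may assume that the map $C_0\oplus\Lambda\to\dbZ$ is zero on $C_0$ and is the augmentation on $\Lambda$. The projective summand $C_0$ then consists of boundaries, so a contractible summand $C_0\xrightarrow{=}C_0$ splits off. Repeat this in degrees $2,1$, with the map $\Lambda^D\to\Lambda$ of (\ref{relation sequence}). We find that $C$ is chain homotopy equivalent to a complex
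\[
P\to\Lambda^D\to\Lambda,
\]
where the second map is that of (\ref{relation sequence}), and $P$ is stably free and maps onto $M$. Since $\dbF_p\otimes_\Lambda M=N/N^*$, the rank $m$ of $P$ is at least $\rho_p(N)\geq2$. By (F2), $P\cong\Lambda^m$.

Let $\calS$ be the core, and put $s=|\calS|$, so $s\leq m-2D$. By Proposition \ref{efficient}, the image of $\calS$ in $M$ extends to a generating $m$-tuple. By Lemma \ref{exchange}, $P$ has a basis whose first $s$ vectors have the same images in $M$ as the elements of $\calS$. Lift the images of the remaining basis vectors to $N$. Let $R$ be the normal closure of these lifts together with $\calS$. Then $N=R[N,N]$, so $N=R$ by (\ref{nakayama}).

We have obtained a presentation of $G$ with $m$ relators. The cellular chain complex of the universal cover of its presentation complex is $P\to\Lambda^D\to\Lambda$. Now apply (F1).
\end{proof}

\begin{cor}
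\label{criterion}
Let $G=F/N$ be a finite $p$-group with $N\leq F_2$. If $N$ has a core of margin at least $2d$, then $N$ is the normal closure of $r(G)$ elements, and $G$ has the $D(2)$ property.
\end{cor}

\section{Construction of a core}
\label{construction}
Let $n\geq2$ and $F_{n+1}\leq N\leq F_n$, and put $U=N/F_{n+1}\subseteq\gr_n$. Then $F_{n+2}\leq N^*\leq F_{n+1}$ and $N^*/F_{n+2}=U\widehat V$. This gives an exact sequence
\begin{equation}
\label{two layers}
0\to\gr_{n+1}/U\widehat V\to N/N^*\to U\to0.
\end{equation}
Fix $k\geq1$, assume that $n\geq k+2$, and set
\[
\eta=(d^{k-1}\nu_{n-k}-\varphi_{n-1})+d(d\varphi_{n-1}-\varphi_n).
\]
Both summands are non-negative, and $\eta=o(r_n)$ by (\ref{asymp}).

\begin{thm}
\label{core theorem}
Let $E\subseteq L_{n-k}$ be a subspace such that the map
\begin{equation}
\label{hypothesis}
E\otimes V^{\otimes(k+1)}\to\gr_{n+1}/U\widehat V
\end{equation}
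is injective. Let $c$ be the codimension of $U+E\widehat V^k$ in $\gr_n$, and put
\[
\mu=\varphi_{n-1}-d^{k-1}\dim E-(d^2+1)\bigl((d+1)c+\eta\bigr).
\]
If $\mu\geq0$, then $N$ has a core of margin at least $\mu$.
\end{thm}
\begin{proof}
Put $e=\dim E$. The hypothesis implies that $\dim EV^j=d^je$ for $0\leq j\leq k+1$.

\medskip

{\sl Step 1: Normal generators.}\quad
By Lemmas \ref{normal generators} and \ref{nielsen}, $\gamma_{n-k}$ has normal generators $g_1,\ldots,g_{\nu_{n-k}}$, of which the first $e$ map to a basis of $E$. Put $K=\ncl{g_1,\ldots,g_e}$. Every element of $E\widehat V^k$ has a representative in $K\cap F_n$.

Let $Y$ be the tuple of all commutators $[g_i,x_1,\ldots,x_{k-1}]$ with $i>e$ and $x_1,\ldots,x_{k-1}\in X$. It has $d^{k-1}(\nu_{n-k}-e)$ entries, all in $\gamma_{n-1}$. By (\ref{upper}), the image of $\gamma_{n-k}$ in $F/K\ncl{Y}$ lies in the $(k-1)$st centre. Therefore
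\begin{equation}
\label{last quotient}
F/K\ncl{Y}\ \text{ is nilpotent.}
\end{equation}
The image of $Y$ and the subspace $EV^{k-1}$ together span $L_{n-1}$. Inside the span of the image of $Y$, choose a complement $W_0$ of $EV^{k-1}$ in $L_{n-1}$. Thus $\dim W_0=\varphi_{n-1}-d^{k-1}e$.

\medskip

{\sl Step 2: The elements to be made central.}\quad
By Proposition \ref{structure}, $E\widehat V^k=EV^k\oplus(E\widehat V^{k-1})\pi$, and hence
\[
\gr_n/E\widehat V^k\cong(L_n/EV^k)\oplus(\gr_{n-1}/E\widehat V^{k-1}).
\]
The same proposition gives $L_{n-1}\cap E\widehat V^{k-1}=EV^{k-1}$. So $\pi$ embeds $W_0$ in the second summand. The space $W_0\otimes V$ maps onto the first summand, with kernel of dimension $d\varphi_{n-1}-\varphi_n$. Lemma \ref{shrink} therefore gives a subspace $W_1\subseteq W_0$, of codimension at most $d(d\varphi_{n-1}-\varphi_n)$, such that
\begin{equation}
\label{W1}
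W_1\otimes\widehat V\to\gr_n/E\widehat V^k\ \text{ is injective.}
\end{equation}
The subspace
\[
T=\{\xi\in W_1\mid \xi\widehat V\subseteq U+E\widehat V^k\}
\]
has codimension at most $(d+1)c$ in $W_1$.

By Lemma \ref{nielsen}, we may transform $Y$ into a tuple $t_1,\ldots,t_a,t'_1,\ldots,t'_b$, in which $t_1,\ldots,t_a$ map to a basis of $T$. The above counts give
\[
a\geq\dim W_0-(d+1)c-\eta,\qquad b\leq(d+1)c+\eta.
\]
Consequently $a-d^2b\geq\mu\geq0$.

\medskip

{\sl Step 3: The relators.}\quad
By the definition of $T$, for $i\leq a$ and $x\in X$ there are $\kappa_{i,x},\kappa_i\in K\cap F_n$, with images in $E\widehat V^k$, such that
\[
[t_i,x]\kappa_{i,x}\in N,\qquad t_i^p\kappa_i\in N.
\]
List the commutators $[t'_j,x,x']$, where $j\leq b$ and $x,x'\in X$, as $\sigma_1,\ldots,\sigma_{d^2b}$. They lie in $\gamma_{n+1}\leq F_{n+1}\leq N$. Let $\calS$ consist of the following elements of $N$:
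\begin{enumerate}
\item[(1)] $[g_i,x_1,\ldots,x_{k+1}]$, for $i\leq e$ and $x_1,\ldots,x_{k+1}\in X$;
\item[(2)] $[t_i,x]\kappa_{i,x}$, for $i\leq a$ and $x\in X$;
\item[(3)] $t_i^p\kappa_i\sigma_i$, for $i\leq d^2b$.
\end{enumerate}

Consider the elements (2) and (3), together with the $t_i^p\kappa_i$ for $d^2b<i\leq a$. By (\ref{W1}), their images in $U$ are linearly independent, even modulo $E\widehat V^k$. The elements (1) lie in $F_{n+1}$, and are linearly independent in $\gr_{n+1}/U\widehat V$ by hypothesis. By (\ref{two layers}), all these elements together are linearly independent in $N/N^*$. Hence $\calS$ is independent, and $\rho_p(N)-|\calS|\geq a-d^2b\geq\mu$.

\medskip

{\sl Step 4: Nilpotency.}\quad
Let $\Gamma_0=F/\ncl{\calS}$. By (1) and (\ref{upper}), the image of $K$ lies in $Z_{k+1}(\Gamma_0)$. Let $\Gamma_1$ be the quotient by this image. By (2), the $t_i$ are central in $\Gamma_1$. Let $\Gamma_2$ be the quotient of $\Gamma_1$ by the $t_i$. By (3), every $\sigma_i$ is trivial in $\Gamma_2$, so the $t'_j$ lie in $Z_2(\Gamma_2)$. The quotient of $\Gamma_2$ by their normal closure is nilpotent, by (\ref{last quotient}).

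At each stage we have factored out a subgroup of a finite term of the upper central series. Therefore $\Gamma_0$ is nilpotent, and $\calS$ is a core.
\end{proof}

When applying this theorem we shall use the estimates
\begin{equation}
\label{crude}
(d^2+1)(d+1)\leq2d^3,\qquad \varphi_{n-1}\geq\frac{r_n}{2d}-o(r_n).
\end{equation}

\begin{proof}[Proof of Theorem A]
Take $k=1$ and $E=0$. Then $c=\log_p(F_n:N)\leq r_n/(8d^4)$. By Theorem \ref{core theorem} and (\ref{crude}), for large $n$ the subgroup $N$ has a core of margin at least
\begin{equation}
\label{large margin}
\frac{r_n}{4d}-o(r_n).
\end{equation}
So Corollary \ref{criterion} applies. For $N=F_n$ we have $N/N^*=\gr_n$, which has dimension $r_n$.
\end{proof}

\section{Generic subspaces}
\label{generic}
A typical subspace $U$ of $\gr_n$ has dimension close to $r_n/2$. To make $c$ small, we must take $E$ to be nearly half of $L_{n-k}$. We now show that (\ref{hypothesis}) is then still injective for almost all $U$. Set
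\[
\varepsilon=\frac1{32d^4},\qquad \beta=\frac12-\varepsilon,\qquad \theta=\frac{1+\beta(d-1)}{d+1},\qquad k=9.
\]
Then $\theta<\frac12$ and $d^{-k}\leq\varepsilon$.

By (\ref{asymp}), the kernel of the surjection $L_{n-k}\otimes V^{\otimes(k+1)}\to L_{n+1}$ has dimension $o(r_n)$. For large $n$, Lemma \ref{shrink} therefore gives a subspace $E\subseteq L_{n-k}$ of dimension $\lfloor\beta\varphi_{n-k}\rfloor$ such that $E\otimes V^{\otimes(k+1)}\to L_{n+1}$ is injective. We fix $E$, independently of $U$, and put $B=EV^k\subseteq L_n$. Proposition \ref{structure} shows that $E\widehat V^k=\bigoplus_{j=0}^kEV^{k-j}\pi^j$. Hence
\begin{equation}
\label{dimensions}
\begin{split}
\dim B&=\frac{\beta(d-1)}d\,r_n+o(r_n),\\
\dim E\widehat V^k&=\beta(1-d^{-k-1})\,r_n+o(r_n).
\end{split}
\end{equation}

For a subspace $V'\subseteq\widehat V$, let $\calK(V')$ be the space of all elements of $\gr_n\otimes V'$ whose image in $\gr_{n+1}$ lies in $BV$.

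\begin{lem}
\label{rank estimate}
If $\dim V'=j$, then $\dim\calK(V')\leq j\theta r_n+o(r_n)$, uniformly in $V'$.
\end{lem}
\begin{proof}
The image of $\gr_n\otimes V\to\gr_{n+1}$ contains $L_{i+1}\pi^{n-i}$ for $2\leq i\leq n$, so it has codimension at most $r_2$. The kernel $Z$ of this map thus has dimension at most $dr_n-r_{n+1}+r_2=o(r_n)$.

Suppose first that $V'\subseteq V$. Then $\calK(V')\subseteq(B\otimes V)+Z$, and $\calK(V')\cap(B\otimes V)=B\otimes V'$. Therefore
\begin{equation}
\label{first case}
\dim\calK(V')\leq j\dim B+\dim Z.
\end{equation}
Since $\beta(d-1)/d\leq\theta$, the assertion follows in this case.

Otherwise $V'=V''\oplus\dbF_p(\pi+v)$, where $V''=V'\cap V$ and $v\in V$. For $m\geq3$, each $\xi\in\gr_m$ can be written uniquely as $\xi=\lambda+\xi'\pi$, with $\lambda\in L_m$ and $\xi'\in\gr_{m-1}$. Define a linear map $\psi_m\colon\gr_m\to\gr_m$ by $\psi_m(\xi)=\xi+\xi'v$. Then
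\begin{equation}
\label{psi}
\xi(\pi+v)=\lambda v+\psi_m(\xi)\pi,\qquad\text{with }\lambda v\in L_{m+1}.
\end{equation}

Let $m\geq4$ and $\psi_m(\xi)=0$, that is, $\lambda+\xi'(\pi+v)=0$. Then $\xi$ is determined by $\xi'$, and (\ref{psi}) for $\xi'$ shows that $\psi_{m-1}(\xi')=0$. By induction, $\dim\ker\psi_n\leq r_3$.

Now send each element of $\calK(V')$ to its coefficient $\xi\in\gr_n$ at $\pi+v$. This map has kernel $\calK(V'')$. Every $\xi$ in its image satisfies
\[
\xi(\pi+v)\in\gr_nV''+BV\subseteq L_{n+1}\oplus(\gr_{n-1}V'')\pi.
\]
By (\ref{psi}), $\psi_n(\xi)\in\gr_{n-1}V''$. So the image has dimension at most $(j-1)r_{n-1}+r_3$. Together with (\ref{first case}) for $V''$, this gives
\[
\dim\calK(V')\leq(j-1)(\dim B+r_{n-1})+o(r_n)=\frac{(j-1)(d+1)}d\,\theta r_n+o(r_n).
\]
Finally, $(j-1)(d+1)\leq jd$, because $j\leq d+1$.
\end{proof}

\begin{prop}
\label{random}
There is $\delta'>0$, depending only on $d$, such that for large $n$ all but a proportion of at most $p^{-\delta'r_n}$ of the subspaces $U\subseteq\gr_n$ satisfy:
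\begin{enumerate}
\item[(a)] $|\dim U-r_n/2|\leq\sqrt{r_n}$;
\item[(b)] $U\cap E\widehat V^k=0$;
\item[(c)] the map $U\otimes\widehat V\to\gr_{n+1}/BV$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
Write $r=r_n$. The number of $u$-dimensional subspaces of $\gr_n$ lies between $p^{u(r-u)}$ and $4p^{u(r-u)}$. Hence (a) fails for a proportion of at most $4(r+1)p^{1/4-r}$.

Fix $u$ with $|u-r/2|\leq\sqrt r$, and choose $U$ uniformly among the subspaces of dimension $u$. A given $j$-dimensional subspace is contained in $U$ with probability at most $p^{-j(r-u)}$. By (\ref{dimensions}), condition (b) therefore fails with probability at most $p^{-\varepsilon r+o(r)}$.

Suppose that (c) fails. Then $U\otimes\widehat V$ contains a non-zero element $\omega$ of $\calK(\widehat V)$. If $\omega$ has tensor rank $j$, then $\omega\in\calK(V')$ for some $V'$ of dimension $j$, and the coefficients of $\omega$ along a basis of $V'$ span a $j$-dimensional subspace of $U$. By Lemma \ref{rank estimate}, for a given $V'$ the probability that such an $\omega$ exists is at most
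\[
p^{\dim\calK(V')-j(r-u)}\leq p^{-(1/2-\theta)r+o(r)}.
\]
There are at most $p^{(d+1)^2}$ subspaces $V'$. Thus any positive $\delta'<\min(\varepsilon,\frac12-\theta)$ will do.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(a)\quad
Let $U=N/F_{n+1}$ satisfy the three conditions of Proposition \ref{random}. By the third, $U\widehat V\cap EV^{k+1}=0$, so (\ref{hypothesis}) is injective. By the first two and (\ref{dimensions}),
\[
c=(\varepsilon+\beta d^{-k-1})r_n+o(r_n)\leq2\varepsilon r_n
\]
for large $n$. Also $d^{k-1}\dim E\leq\frac12\varphi_{n-1}+o(r_n)$. In view of (\ref{crude}), the number $\mu$ of Theorem \ref{core theorem} satisfies
\[
\mu\geq\frac{r_n}{4d}-4d^3\varepsilon r_n-o(r_n)=\frac{r_n}{8d}-o(r_n).
\]
For large $n$, Corollary \ref{criterion} shows that $F/N$ has both required properties.

Two subspaces $U$ give isomorphic groups if and only if they lie in the same $\GL_d(\dbF_p)$-orbit \cite[Th.~1.2]{HM}. So every class in $\calG_{d,n}$ arises from at most $p^{d^2}$ subspaces, and the proportion of exceptional classes is at most $p^{d^2-\delta'r_n}$. Since $r_n\geq d^n/n$ for large $n$, we may take $\delta=\delta'/2$.

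\medskip

(b)\quad
Let $d\geq5$. By \cite[Th.~1.2 and Th.~1.3]{HM}, the number of isomorphism classes considered in (b), divided by $|\calG_{d,n}|$, tends to $1$ as $n\to\infty$. The assertion now follows from (a).
\end{proof}

The proof also determines the number of relators. Condition (c) of Proposition \ref{random} gives $\dim U\widehat V=(d+1)\dim U$. Hence (\ref{two layers}) yields:

\begin{cor}
For fixed $d\geq2$ and $n\to\infty$, almost every group $F/N$ in $\calG_{d,n}$ can be defined on $d$ generators by
\[
r_{n+1}-d\cdot\dim(N/F_{n+1})\ \sim\ \frac{d^{n+2}}{2(d-1)n}
\]
relators, and by no fewer.
\end{cor}

\section{Direct products}
\label{products}
A core of large margin can also take up the relators of an unrelated group. Let $H=\langle X'\mid h_1,\ldots,h_b\rangle$ be a finite presentation, with $X'$ disjoint from $X$, and put $a=d|X'|+b$.

\begin{prop}
\label{direct product}
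Let $G=F/N$ be a finite $p$-group with $N\leq F_2$. If $N$ has a core of margin at least $2a+2d$, then $G\times H$ is efficient. If in addition $H$ is finite, then $G\times H$ has the $D(2)$ property.
\end{prop}
\begin{proof}
Let $\Phi$ be the free group on $X\cup X'$. List the commutators $[x,y]$, where $x\in X$ and $y\in X'$, together with the $h_j$, as $\sigma_1,\ldots,\sigma_a$. The kernel $\widetilde N$ of $\Phi\to G\times H$ is the normal closure of $N$ and the $\sigma_i$. In particular, $\rho_\ell(\widetilde N)\leq d+a$ for $\ell\neq p$.

Let $\calS$ be the given core. Since $N/(N\cap[F,F])\cong\dbZ^d$, the image of $N\cap[F,F]$ in $N/N^*$ has codimension at most $d$. We can therefore choose $z_1,\ldots,z_a\in N\cap[F,F]$ which, together with $\calS$, are linearly independent in $N/N^*$. Put
\[
\widetilde\calS=\calS\cup\{z_1\sigma_1,\ldots,z_a\sigma_a\}.
\]
The retraction $\Phi\to F$ which kills $X'$ also kills the $\sigma_i$, and it induces an epimorphism $\widetilde N/\widetilde N^*\to N/N^*$. Hence $\widetilde\calS$ is linearly independent in $\widetilde N/\widetilde N^*$, and
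\[
\rho_p(\widetilde N)-|\widetilde\calS|\geq a+2d\geq2(d+|X'|).
\]

Let $\Gamma=\Phi/\ncl{\widetilde\calS}$, and let $\Delta$ be the image of $F$ in $\Gamma$. As $G$ is nilpotent and $\calS$ is a core, $\Delta$ is nilpotent. Every $\sigma_i$ maps into $[\Delta,\Delta]$, so
\[
y^{-1}xy\in x[\Delta,\Delta]\qquad\text{for }x\in X,\ y\in X'.
\]
Elements which generate a nilpotent group modulo its commutator subgroup generate the group. Thus $y^{-1}\Delta y=\Delta$, and $\Delta$ is normal in $\Gamma$. In particular, $\Delta$ contains the image of $\widetilde N$.

Moreover, $\Gamma$ acts trivially on $\Delta/[\Delta,\Delta]$, and hence on all lower central factors of $\Delta$. It follows that $[\Delta,\Gamma,\ldots,\Gamma]=1$ for sufficiently many copies of $\Gamma$. So $\widetilde\calS$ is a core of $\widetilde N$, and Propositions \ref{efficient} and \ref{D2} apply.
\end{proof}

\begin{proof}[Proof of Theorem B]
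By (\ref{large margin}), the subgroups $F_n$ have cores whose margins tend to infinity with $n$. Apply Proposition \ref{direct product}.
\end{proof}

\section{Example: The case $d=2$, $n=7$}
\label{example}
For $d=2$, the numbers $\varphi_1,\ldots,\varphi_7$ are $2,1,2,3,6,9,18$. Thus $G=F/F_7$ has order $p^{55}$, and $r(G)=r_7=41$.

We have $\nu_6=16$. As in the proof of Lemma \ref{normal generators}, $\gamma_6$ is normally generated by elements $t_1,\ldots,t_9$ which map to a basis of $L_6$, together with elements $s_1,\ldots,s_7\in\gamma_7$. Consider the $25$ words
\[
[t_i,x]\quad(1\leq i\leq9,\ x\in X),\qquad t_j^ps_j\quad(1\leq j\leq7).
\]
Since $\varphi_7=2\varphi_6$, the first $18$ map to a basis of $L_7$. The other seven are linearly independent modulo $L_7$, by Proposition \ref{structure}. In the group defined by these words the $t_i$ are central, and the quotient by them is $F/\gamma_6$. So the words form a core of $F_7$, of margin $16$.

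By Corollary \ref{criterion}, for every prime $p$ the group $F/F_7$ has a presentation with $2$ generators and $41$ relators, and has the $D(2)$ property.

\end{document}
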